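\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Negative K\"ahler-Einstein Necks]{Negative K\"ahler-Einstein Necks by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"ahler-Einstein metrics, Calabi ansatz, maximum principle}

\begin{abstract}
Mandel (2022) constructed circle-invariant negative K\"ahler-Einstein surfaces that join two Calabi model spaces over a curve. We give a short proof of this theorem. We place the neck inside a compact conic bundle, solve one Monge-Amp\`ere equation there, and trap the solution between two solutions of an ordinary differential equation. No approximate metric on the neck and no weighted spaces are needed. The proof also gives a rate of convergence at the two ends.
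\end{abstract}

\maketitle

\section{Introduction}

\subsection{K\"ahler-Einstein metrics and their degenerations}
A K\"ahler metric $\omega$ is called negative K\"ahler-Einstein if $\Ric\omega=-\omega$. By the work of Aubin and Yau \cite{Aubin,Yau}, a compact complex manifold with ample canonical bundle carries exactly one such metric. On a curve it is the hyperbolic metric. When a family of curves acquires a node, the metric forms a long collar whose two ends converge to cusps.

In higher dimensions, Tian \cite{Tian}, Ruan \cite{Ruan}, and Song \cite{Song} proved in increasing generality that the metrics of a degenerating family converge on the smooth part of the central fiber. These results leave open what takes the place of the collar. For Calabi-Yau hypersurfaces that break into two components, Sun and Zhang \cite{SZ} showed that it is a neck modeled on a singular circle fibration.

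\subsection{The neck region}
Suppose that a surface with ample canonical bundle breaks into two components meeting along a curve $D$. Each side of $D$ is then modeled on a Calabi model space, an explicit cusp metric on a punctured disc bundle over $D$ that we recall in Section \ref{s:model}. Mandel \cite[Theorem 1.1]{Mandel} constructed a negative K\"ahler-Einstein neck joining two such spaces. Our purpose is to give a simpler proof of that theorem, in the following form.

\begin{theorem}\label{t:main}
Let $D$ be a compact complex curve with $c_1(D)<0$, and let $k_-\geq 0\geq k_+$ be integers. Let $(\cC_\pm,g_{\cC_\pm})$ be the Calabi model space over $L_\pm=|k_\pm|K_D$. There are a compact connected manifold $\cM$ with two boundary components $\partial\cM_\pm$, a singular $S^1$ fibration $\cM\to D\times[-1,1]$, and $S^1$-invariant negative K\"ahler-Einstein metrics $g_T$ on $\cM$, $T\geq 2$, with the following property.

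For every $R>0$ and $T\gg0$, there are holomorphic embeddings $\Phi_\pm:B_{R+1}(\partial\cC_\pm)\to\cM$ that carry $\partial\cC_\pm$ onto $\partial\cM_\pm$ and satisfy
\begin{equation}\label{e:rate}
\Vert\Phi_\pm^*g_T-g_{\cC_\pm}\Vert_{C^{k,\alpha}}\leq C_{R,k}\,T^{-2}
\end{equation}
for all $k\in\mathbb{Z}_{\geq0}$ and $\alpha\in(0,1)$. For every $\epsilon\in(0,1)$ and $T\gg0$,
\begin{equation}\label{e:balls}
\Phi_\pm(B_{R-\epsilon}(\partial\cC_\pm))\subset B_R(\partial\cM_\pm)\subset\Phi_\pm(B_{R+\epsilon}(\partial\cC_\pm)).
\end{equation}
In particular, $B_R(\partial\cM_\pm)$ is $\epsilon$-close in $C^{k,\alpha}$ to the corresponding ball in $\cC_\pm$ for $T\gg0$.
\end{theorem}

As in \cite{Mandel}, the complex structure on $\cM$ varies with $T$. All that we use about $L_\pm$ is that their degrees are nonnegative and that $L_-\otimes L_+$ has a holomorphic section with only simple zeros. Thus $K_D$ may be replaced by any globally generated line bundle, such as the normal bundle of $D$ in a component of the degenerating hypersurfaces considered in \cite{Mandel}.

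The proof in \cite{Mandel}, which is the only earlier one we know, is perturbative. It builds an approximate solution from a series of hypergeometric functions and fits it to the Taub-NUT space at the fixed points of the action. It then determines all rescaled limits, derives uniform weighted Schauder estimates, and applies the implicit function theorem. That method also yields a second result, a classification of the rescaled limits in the interior of the neck \cite[Theorem 1.2]{Mandel}, which we do not reprove. Our observation is that the main theorem needs no knowledge of the metric in the interior.

We first close off the boundary of each Calabi model space with a cap, chosen so that the model potential extends to a supersolution of the Einstein equation (Section \ref{s:calabi}). The two capped spaces embed in one compact conic bundle, and $\cM$ is what remains when the caps are removed (Section \ref{s:fibration}). The Aubin-Yau theorem gives a smooth metric on the conic bundle that is exactly Einstein on $\cM$ (Section \ref{s:exact}). Three applications of the maximum principle then show that this metric converges to the model at each end (Section \ref{s:limit}). Besides the Aubin-Yau theorem, the analytic results we quote are the Chern-Lu inequality and interior elliptic estimates on a Euclidean ball.

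Several ingredients come from earlier work. Sun and Zhang \cite{SZ} identified their neck with a domain in a conic bundle of the same kind. Our barriers belong to Calabi's ansatz \cite{Calabi} and are the $D$-invariant solutions of \cite[Section 2.3]{Mandel}; their analogues over a Ricci-flat base appear in the gluing constructions \cite{BG,FHJ}. The cap is described by a momentum profile, as in \cite{HS}. The zeroth-order comparison is a version of the Ahlfors-Schwarz lemma, and the logarithmic pole in the second-order estimate is Tsuji's device \cite{Tsuji}. Proving convergence through such estimates is standard for compact degenerations \cite{Tian,Song}, and Lee, Li, and Liu \cite{LLL} recently used a two-sided comparison of volume forms to study a different kind of cusp formation.

\section{The Calabi Ansatz}\label{s:calabi}

Let $\omega_D$ be the metric on $D$ with $\Ric\omega_D=-\omega_D$. Throughout this section $L$ is a holomorphic line bundle on $D$ with $n=\deg L/\deg K_D\geq0$, equipped with a Hermitian metric of curvature $n\omega_D$. We omit pullbacks from the notation.

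\subsection{The Calabi model space}\label{s:model}
Write $\xi$ for a point of $L$. On the complement $L^\times$ of the zero section, let $x=-\log|\xi|^2$, so that $\ddb x=n\omega_D$. If $\zeta$ is a local linear fiber coordinate, the volume form
\begin{equation}\label{e:mu}
\mu=2\,\omega_D\wedge i\partial x\wedge\bar\partial x=2\,\omega_D\wedge\frac{i\,d\zeta\wedge d\bar\zeta}{|\zeta|^2}
\end{equation}
has Ricci form $-\omega_D$. For a function $f(x)$, define
\begin{equation}\label{e:ansatz}
\omega_f=\omega_D+\ddb f=(1+nf')\,\omega_D+f''\,i\partial x\wedge\bar\partial x.
\end{equation}
Then $\omega_f^2=(1+nf')f''\mu$. If $\omega_f$ is positive and $\omega_f^2=e^f\mu$, it is negative K\"ahler-Einstein.

Let $P(z)=z^2/2+nz^3/3$. Put $z_*=-1/(2n)$ if $n>0$ and $z_*=-1$ if $n=0$. For $c\in[0,1]$, define $z_c(x)$ and $f_c(x)$ for $x\geq0$ by
\begin{equation}\label{e:ode}
z_c'=\frac{P(z_c)+c}{1+nz_c},\qquad z_c(0)=z_*,\qquad f_c=\log(P(z_c)+c).
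\end{equation}
Since $P'(z)=z(1+nz)$, we have $f_c'=z_c$. Hence, as long as the solution exists,
\begin{equation}\label{e:fc}
\omega_{f_c}>0,\qquad\omega_{f_c}^2=e^{f_c}\mu.
\end{equation}

For $c=0$ the solution exists on $[0,\infty)$ and $z_0$ increases to $0$. Therefore
\begin{equation}\label{e:f0}
f_0\to-\infty\quad\text{and}\quad f_0=o(x)\qquad\text{as }x\to\infty.
\end{equation}
The \emph{Calabi model space} over $L$ is $\cC=\{0<|\xi|\leq1\}$ with the K\"ahler form $\omega_{f_0}$. In terms of $z=z_0(x)\in[z_*,0)$ and the connection form $\Theta$ of the unit circle bundle, its metric is
\[
g_{\cC}=(1+nz)\,g_D+h\,dz^2+h^{-1}\Theta^2,\qquad h=\frac{1+nz}{z^2+\frac23nz^3}.
\]
This is the space of \cite[Section 4.1.2]{Mandel}, with its boundary included. Since $\int^0\sqrt h\,dz$ diverges, $x$ is bounded on each ball $B_R(\partial\cC)$.

\subsection{Barriers}
The solutions with $c>0$ follow $f_0$ for a long time and then blow up.

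\begin{lemma}\label{l:barrier}
There is a constant $C_0$ such that for $c\in(0,1]$, the function $f_c$ is defined on an interval $[0,x_c)$ with $x_c\leq C_0c^{-1/2}$, and $f_c\to+\infty$ as $x\to x_c$. For fixed $r$ and $c\to0$, we have $x_c>r$ and $\Vert f_c-f_0\Vert_{C^2([0,r])}=O(c)$.
\end{lemma}

\begin{proof}
For $z\geq z_*$ we have $1+nz>0$ and $P(z)\geq z^2(1+nz)/3$. Treating $z\leq1$ and $z\geq1$ separately gives $(P(z)+c)/(1+nz)\geq(z^2+c)/C$, where $C$ depends only on $n$. Thus $z_c$, and with it $f_c$, reaches $+\infty$ at
\[
x_c=\int_{z_*}^\infty\frac{1+nz}{P(z)+c}\,dz\leq\frac{C\pi}{\sqrt c}.
\]
The last assertion follows from the smooth dependence of Equation \ref{e:ode} on $c$.
\end{proof}

\subsection{Capping the boundary}
Let $\bar L=\mathbb{P}(L\oplus\mathcal{O})$ be the union of $L$ and a section at infinity, on which we set $x=-\infty$. Let $Y\supset\cC$ be the complement of the zero section in $\bar L$. It is exhausted by the compact sets $Y^r=\{x\leq r\}$.

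Put $\beta=-\frac32z_*$, so that $n\beta\leq\frac34$. Define smooth functions
\[
p=\beta\log(1+|\xi|^2)\ \text{ on }L,\qquad\ell=\log(1+e^x)\ \text{ on }Y,
\]
and let $\gamma=\ddb p$. Since $\ell=x+p/\beta$ on $L^\times$, we have
\begin{equation}\label{e:ell}
\ddb\ell=n\omega_D+\gamma/\beta.
\end{equation}
In particular, $\gamma$ extends to a smooth closed form on $\bar L$.

\begin{lemma}\label{l:cap}
The function $f_0$ has a smooth extension $f:\mathbb{R}\to\mathbb{R}$ with the following properties.
\begin{enumerate}
\item The function $\psi=f(x)-p$ extends smoothly to $Y$, and $\omega_f$ extends to a K\"ahler form $\omega_Y=\omega_D+\gamma+\ddb\psi$ on $Y$.
\item On $L^\times$ we have $\omega_Y^2=\rho\,e^f\mu$, where $0<\rho\leq1$ and $\rho=1$ on $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P(z)/(1+nz)$ is positive on $[-\beta,0)$. We can therefore choose a smooth function $q$ on $(-\beta,0)$ such that
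\[
0<q(z)\leq\frac{P(z)}{1+nz},
\]
with equality on $[z_*,0)$ and with $q(z)=z+\beta$ near $-\beta$. The solution of $z'=q(z)$, $z(0)=z_*$, exists on $\mathbb{R}$ and extends $z_0$. Define $f$ by $f'=z$ and $f(0)=f_0(0)$. By Equation \ref{e:ansatz}, $\omega_f$ is positive on $L^\times$.

For $x\ll0$ we have $f=-\beta x+\lambda e^x+\text{const}$ for some $\lambda>0$, so
\[
\psi=\lambda|\xi|^{-2}-\beta\ell+\text{const},\qquad\omega_f=(1-n\beta)\,\omega_D+\lambda\,\ddb|\xi|^{-2}.
\]
Both are smooth across the section at infinity, and $\omega_f$ is positive along it. This proves (1).

For (2), note that $\rho=(1+nz)q(z)e^{-f}\leq P(z)e^{-f}$, and that both sides equal $1$ for $x\geq0$. The right side is nondecreasing in $x$, because $z<0$ and
\[
(\log P(z)-f)'=-z\left(1-\frac{(1+nz)q(z)}{P(z)}\right)\geq0.\qedhere
\]
\end{proof}

We extend $\rho$ by $1$ over the zero section. The form $\eta=\Ric\omega_Y+\omega_Y$ is smooth on $Y$ and vanishes on $\cC$, so it extends smoothly to $\bar L$. On $L$ it equals $-\ddb\log\rho$.

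\section{Construction of the Singular $S^1$ Fibration}\label{s:fibration}

We apply Section \ref{s:calabi} to $L_-$ and $L_+$ and mark the resulting objects with subscripts, writing $\omega_\pm$ for $\omega_{Y_\pm}$.

\subsection{A conic bundle}
The bundle $K_D$ is globally generated. By Bertini's theorem, $L_-\otimes L_+$ has a holomorphic section $s$ whose zeros, if any, are simple. We scale it so that $|s|\leq1$. For $T\geq2$, let
\[
X_T^\circ=\{(\xi_-,\xi_+)\in L_-\oplus L_+:\ \xi_-\otimes\xi_+=e^{-T}s\},
\]
and let $X_T$ be its closure in the compact threefold $W=\bar L_-\times_D\bar L_+$. The circle acts by $(\xi_-,\xi_+)\mapsto(e^{it}\xi_-,e^{-it}\xi_+)$.

We identify $Y_\pm$ with the graph of $\xi_\mp=e^{-T}s/\xi_\pm$, which is an open subset of $X_T$. Then
\begin{equation}\label{e:far}
|\xi_\mp|\leq e^{r/2-T}\qquad\text{on }Y_\pm^r.
\end{equation}
The two graphs cover $X_T$ except for the finite set $Z$ of points $\xi_-=\xi_+=0$ lying over the zeros of $s$. Near a point of $Z$, choose fiber coordinates $\zeta_\pm$ and use the function representing $s$ as a coordinate $y$ on $D$. There $X_T$ is given by $y=e^T\zeta_-\zeta_+$, so $(\zeta_-,\zeta_+)$ are coordinates on it. Thus $X_T$ is a smooth compact connected surface.

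Over any coordinate chart $y$ of $D$, the defining equation gives
\[
dy\wedge\frac{d\zeta_-}{\zeta_-}=-dy\wedge\frac{d\zeta_+}{\zeta_+}.
\]
In the coordinates above near $Z$, this form is $e^T\,d\zeta_+\wedge d\zeta_-$. By Equation \ref{e:mu}, $\mu_-$ and $\mu_+$ therefore fit together to a smooth positive volume form $\mu$ on $X_T^\circ$, with Ricci form $-\omega_D$.

\subsection{The neck}
Let $\cM_T=X_T\cap\{|\xi_-|\leq1,\ |\xi_+|\leq1\}$. Its boundary consists of the two disjoint circle bundles $\{|\xi_\pm|=1\}=\partial\cC_\pm$.

\begin{lemma}\label{l:top}
The orbit space of $\cM_T$ is $D\times[-1,1]$, and the quotient map is a principal $S^1$ bundle away from $Z$. Near each point of $Z$ the action has weights $(1,-1)$, as for the Hopf fibration. Up to equivariant diffeomorphism, $\cM_T$ is independent of $T$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection to $D$, and put
\[
\tau=e^{-T}|s|<1,\qquad w=\frac{|\xi_+|^2-|\xi_-|^2}{1-\tau^2}.
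\]
The orbits over a point of $D$ correspond to the points of the arc $|\xi_-||\xi_+|=\tau$ in the unit square. Along this arc $w$ increases strictly from $-1$ to $1$. So $(\pi,w)$ maps $\cM_T$ onto $D\times[-1,1]$, and its fibers are the orbits. Off $Z$ this map is a submersion and the action is free. The weights at $Z$ are read off from the coordinates $(\zeta_-,\zeta_+)$.

The charts above show that the $\cM_T$ form a smooth proper family of manifolds with boundary. Lift $\partial_T$ to a vector field tangent to the boundary and average it over $S^1$. Its flow gives the required diffeomorphisms.
\end{proof}

\section{Constructing an Exact Solution}\label{s:exact}

\subsection{A background metric and a volume form}
Consider the closed form
\[
\theta=\omega_D+\gamma_-+\gamma_+
\]
on $W$, and the compact set $N=\{\min(|\xi_-|,|\xi_+|)\leq\frac12\}\subset W$. Neither depends on $T$, and $X_T\subset N$ because $e^{-T}<\frac14$.

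We claim that $\theta$ is K\"ahler near $N$. At a given point of $D$, choose holomorphic frames of $L_\pm$ whose norms equal $1$ to first order. Over that point,
\[
\theta=\bigg(1-\sum_\pm n_\pm\beta_\pm\frac{|\zeta_\pm|^2}{1+|\zeta_\pm|^2}\bigg)\omega_D+\sum_\pm\beta_\pm\frac{i\,d\zeta_\pm\wedge d\bar\zeta_\pm}{(1+|\zeta_\pm|^2)^2}.
\]
The last two terms are Fubini-Study forms on the fibers. On $N$ the coefficient of $\omega_D$ is at least $1-\frac34-\frac34\cdot\frac15>0$, which proves the claim.

Next define a volume form on $X_T^\circ$ by
\[
\nu=\rho_-\rho_+e^{p_-+p_+}\mu.
\]
By Lemma \ref{l:cap},
\begin{equation}\label{e:nu}
\nu=\rho_\mp\,e^{p_\mp-\psi_\pm}\,\omega_\pm^2\qquad\text{on }Y_\pm\cap X_T^\circ.
\end{equation}
The right side is smooth and positive on all of $Y_\pm$, since $\xi_\mp$ is finite there. Hence $\nu$ extends to a smooth positive volume form on $X_T$.

\subsection{The Monge-Amp\`ere equation}
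We use the Aubin-Yau theorem in its usual analytic form, for each $T$ separately.

\begin{theorem}[\cite{Aubin,Yau}]\label{t:AY}
Let $(X,\theta)$ be a compact K\"ahler surface and $\nu$ a smooth positive volume form on $X$. There is a unique $\varphi\in C^\infty(X)$ such that $\theta+\ddb\varphi>0$ and $(\theta+\ddb\varphi)^2=e^\varphi\nu$.
\end{theorem}

Let $\varphi=\varphi_T$ be the solution on $X_T$, and let $\omega_T=\theta+\ddb\varphi$.

\begin{proposition}\label{p:einstein}
The metric $\omega_T$ is $S^1$-invariant and satisfies
\begin{equation}\label{e:ric}
\Ric\omega_T=-\omega_T+\eta_-+\eta_+.
\end{equation}
In particular, it is negative K\"ahler-Einstein on $\cM_T$.
\end{proposition}

\begin{proof}
Both $\theta$ and $\nu$ are invariant, so $\varphi$ is invariant by uniqueness. On the dense set $X_T^\circ$, the Ricci form of $e^\varphi\nu$ is
\[
-\ddb\varphi+\eta_-+\eta_+-\gamma_--\gamma_+-\omega_D,
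\]
which gives Equation \ref{e:ric}. Both $\eta_-$ and $\eta_+$ vanish on $\cM_T$.
\end{proof}

\section{Limiting Behavior of the Solution}\label{s:limit}

The construction is symmetric in the two signs, so we state the estimates on $Y_-$ and write $x$, $\ell$, $f_c$ for the functions attached to $L_-$. Define
\[
v=\varphi+p_+-\psi_-\in C^\infty(Y_-).
\]
By Lemma \ref{l:cap} and Equation \ref{e:nu},
\begin{equation}\label{e:v}
\omega_T=\omega_-+\ddb v,\qquad\omega_T^2=\rho_+e^v\omega_-^2\qquad\text{on }Y_-.
\end{equation}
Here $\rho_+\leq1$ everywhere, and $\rho_+=1$ on $Y_-^{2T}$ by Equation \ref{e:far}. Constants denoted by $C$, $C_r$, and so on are independent of $T$.

\subsection{Estimate of the potential}

\begin{proposition}\label{p:C0}
We have $v\geq0$ on $Y_-$. For each $r>0$, we have $v\leq C_rT^{-2}$ on $Y_-^r$ for $T\gg0$.
\end{proposition}

\begin{proof}
For fixed $T$ the function $\varphi$ is bounded, while $p_+\geq0$ and $\psi_-\to-\infty$ as $x\to\infty$ by Equation \ref{e:f0}. So $v$ attains its minimum on $Y_-$. At that point $\omega_T\geq\omega_-$, and Equation \ref{e:v} gives $e^v\geq\rho_+e^v\geq1$.

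For the upper bound, take $c=C_0^2T^{-2}$ in Lemma \ref{l:barrier}, so that $x_c\leq T$. Fix a smooth function $\kappa(x)$ that vanishes for $x\leq\frac12$ and equals $1$ for $x\geq1$. On $U=\{x<x_c\}\subset Y_-$, define $b=\kappa\,(f_c-f_0)$, extended by zero to $\{x\leq0\}$. We claim that
\begin{equation}\label{e:super}
(\omega_-+\ddb b)^2\leq e^{b+Cc}\,\omega_-^2\qquad\text{on }U.
\end{equation}
Where $x\leq0$ this is trivial. Where $0\leq x\leq1$ it holds because $b=O(c)$ in $C^2$. Where $x\geq1$, Equation \ref{e:fc} shows that the left side is $\omega_{f_c}^2=e^{f_c}\mu=e^b\omega_-^2$.

The function $v$ is smooth on the compact set $\bar U$, and $b\to+\infty$ at $\partial U$. So $v-b$ attains its maximum at a point of $U$. There $0<\omega_T\leq\omega_-+\ddb b$ and $\rho_+=1$, and Equations \ref{e:v} and \ref{e:super} give $v-b\leq Cc$. Hence $v\leq b+Cc$ on all of $U$. By Lemma \ref{l:barrier}, for $T\gg0$ we have $Y_-^r\subset U$ and $b\leq C_rc$ on $Y_-^r$.
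\end{proof}

\subsection{Estimate of the metric}
We write $\Delta_\omega=\tr_\omega\ddb$ and recall the Chern-Lu inequality.

\begin{lemma}[{\cite{Lu}, \cite[Proposition 7.1]{JMR}}]\label{l:CL}
Let $\omega$ and $\theta$ be K\"ahler forms on a complex manifold, and let $C_1,C_2\geq0$. If $\Ric\omega\geq-\omega-C_1\theta$ and the bisectional curvature of $\theta$ is at most $C_2$, then
\[
\Delta_\omega\log\tr_\omega\theta\geq-1-(C_1+2C_2)\tr_\omega\theta.
\]
\end{lemma}

\begin{proposition}\label{p:C2}
For each $r>0$, we have $C_r^{-1}\omega_-\leq\omega_T\leq C_r\,\omega_-$ on $Y_-^r$ for $T\gg0$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{e:phi}
\varphi\geq\min(\psi_-,0)-C\qquad\text{on }Y_-.
\end{equation}
Where $|\xi_+|\leq1$, this follows from $v\geq0$, because $p_+$ is bounded. Every other point lies in the compact set $Y_+^0$ and has $|\xi_-|\leq1$. There Proposition \ref{p:C0}, with the signs exchanged, gives $\varphi\geq\psi_+-p_-\geq-C$.

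Let $S=\tr_{\omega_T}\theta$, a smooth positive function on $X_T$. The forms $\eta_\pm$ and the right side of Equation \ref{e:ell} are fixed smooth forms on $W$, so on $N$ they lie between $-C\theta$ and $C\theta$. The bisectional curvature of $\theta$ is bounded on $N$, and by the Gauss equation it does not increase on passing to the complex submanifold $X_T$. Equation \ref{e:ric} and Lemma \ref{l:CL} therefore give a constant $B>0$, independent of $T$, such that
\[
\Delta_{\omega_T}\log S\geq-1-BS,\qquad\Delta_{\omega_T}\ell\leq BS\qquad\text{on }Y_-.
\]
Put $A=2B+1$ and $Q=\log S-A\varphi-\ell$. Since $\Delta_{\omega_T}\varphi=2-S$,
\[
\Delta_{\omega_T}Q\geq S-2A-1.
\]
For fixed $T$ we have $Q\to-\infty$ as $x\to\infty$. So $Q$ attains its maximum on $Y_-$, and $S\leq2A+1$ at that point. Moreover $-A\varphi-\ell\leq C$ everywhere. This follows from Equation \ref{e:phi}, because $\ell\geq\max(x,0)$ and $\psi_-=o(x)$ as $x\to\infty$ by Equation \ref{e:f0}. Thus $Q\leq C$, that is,
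\[
S\leq Ce^{A\varphi+\ell}\qquad\text{on }Y_-.
\]

On $Y_-^r$, Proposition \ref{p:C0} gives $\varphi\leq v+\psi_-\leq C_r$. Hence $\theta\leq S\omega_T\leq C_r\omega_T$ there. The pullback of $\omega_-$ to the compact set $N\cap\{x\leq r\}\subset W$ is bounded by a multiple of $\theta$, so $\omega_-\leq C_r\omega_T$ on $Y_-^r$. The opposite bound follows from this and $\omega_T^2\leq e^v\omega_-^2\leq C_r\omega_-^2$.
\end{proof}

\subsection{Higher derivatives}
It remains to apply interior regularity. We use the following form of the Evans-Krylov estimate.

\begin{theorem}[{\cite[Theorem 1.1]{Wang}}]\label{t:EK}
Let $u$ be a $C^2$ plurisubharmonic function on the unit ball of $\mathbb{C}^2$ with $\det(u_{j\bar k})=F>0$. If $|u|$, $\Delta u$, $1/F$, and $\Vert F\Vert_{C^1}$ are at most $\Lambda$, then $\Vert u\Vert_{C^{2,1/2}(B_{1/2})}\leq C(\Lambda)$.
\end{theorem}

\begin{proposition}\label{p:Ck}
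For each $r>0$ and $T\gg0$, we have $\Vert v\Vert_{C^k(Y_-^r,\omega_-)}\leq C_{r,k}T^{-2}$ for all $k$.
\end{proposition}

\begin{proof}
Cover $Y_-^{r+1}$ by finitely many small coordinate balls whose doubles lie in $Y_-^{r+2}$. On each double write $\omega_-=\ddb u_0$. For $T\gg0$, the function $u=u_0+v$ solves
\[
\det(u_{j\bar k})=e^v\det((u_0)_{j\bar k}).
\]
By Propositions \ref{p:C0} and \ref{p:C2}, $u$ and its Euclidean Laplacian are bounded independently of $T$. Hence $u$, and with it the right side, is bounded in $C^1$ in the interior. Theorem \ref{t:EK} gives an interior $C^{2,1/2}$ bound. Differentiating the equation and applying the interior Schauder estimates \cite[Chapter 6]{GT} bounds $v$ in $C^k(Y_-^{r+1})$ for every $k$.

On $Y_-^{r+1}$ we can now read Equation \ref{e:v} as the linear equation
\[
(\omega_T+\omega_-)\wedge\ddb v=\bigg(\int_0^1e^{tv}\,dt\bigg)\,v\,\omega_-^2.
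\]
It is uniformly elliptic, and its coefficients are bounded in every $C^k$ independently of $T$. The Schauder estimates and Proposition \ref{p:C0} give
\[
\Vert v\Vert_{C^k(Y_-^r)}\leq C_{r,k}\Vert v\Vert_{C^0(Y_-^{r+1})}\leq C_{r,k}T^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
By Lemma \ref{l:top}, we may identify all the $\cM_T$ equivariantly with one manifold $\cM$, which is a singular $S^1$ fibration over $D\times[-1,1]$. Its boundary components are $\partial\cM_\pm=\{|\xi_\pm|=1\}$. Let $g_T$ be the Riemannian metric of $\omega_T|_{\cM_T}$. It is smooth, and by Proposition \ref{p:einstein} it is $S^1$-invariant and negative K\"ahler-Einstein.

Given $R$, choose $r$ so that $B_{R+1}(\partial\cC_\pm)\subset\{0\leq x_\pm<r\}$. When $2T>r$, Equation \ref{e:far} shows that the graph embedding $Y_\pm\to X_T$ maps this ball biholomorphically onto an open neighborhood of $\partial\cM_\pm$ in $\cM_T$. Call this map $\Phi_\pm$. On $\cC_\pm$ the form $\omega_\pm$ is the K\"ahler form of $g_{\cC_\pm}$. So Equation \ref{e:rate} follows from Equation \ref{e:v} and Proposition \ref{p:Ck}, applied for each sign with $k+3$ in place of $k$.

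In particular, $\Phi_\pm$ changes lengths by a factor $1+O(T^{-2})$. This gives the first inclusion in Equation \ref{e:balls}. A path in $\cM$ that starts on $\partial\cM_\pm$ and leaves $\Phi_\pm(B_{R+\epsilon}(\partial\cC_\pm))$ has length at least $(1-O(T^{-2}))(R+\epsilon)$, which exceeds $R$ for $T\gg0$. This gives the second inclusion. \qed

\end{document}
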